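\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NSym}{\mathbf{NSym}}
\newcommand{\ncs}{\mathbf{s}}
\newcommand{\nch}{\mathbf{h}}
\newcommand{\rib}{\mathbf{r}}
\newcommand{\upl}{\mathfrak{t}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\sk}{/\!\!/}

\begin{document}
\title[The noncommutative Murnaghan-Nakayama rule]{A Short Proof Of The
Murnaghan-Nakayama Rule For Noncommutative Schur Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

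\begin{abstract}
We give a short proof of Tewari's rule for multiplying a noncommutative Schur
function by a noncommutative power sum. The proof rests on one observation:
whether a hook-shaped word in the box-adding operators produces a given
composition can be tested separately in each column. The coefficients
therefore factor over columns. The same computation gives a $q$-analogue of
the rule, which describes multiplication by every hook ribbon.
\end{abstract}
\maketitle

\section{Introduction}
The classical rule of Murnaghan and Nakayama \cite{Murnaghan,Nakayama} writes
the product of a power sum and a Schur function as a signed sum over border
strips,
\[
p_n\cdot s_\lambda=\sum_\mu(-1)^{\hgt(\mu/\lambda)}s_\mu .
\]
Tewari \cite{Tewari} found its counterpart for the noncommutative Schur
functions $\ncs_\alpha$ of Bessenrodt, Luoto and van Willigenburg \cite{BLvW}.
If $\Psi_n$ is the noncommutative power sum of the first kind, then
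\begin{equation}\label{eq:intro}
\Psi_n\cdot\ncs_\alpha=\sum_{\beta\in P_{\alpha,n}}
(-1)^{\hgt(\beta\sk\alpha)}\,\ncs_\beta ,
\end{equation}
where $P_{\alpha,n}$ consists of the compositions obtained from $\alpha$ by
adding certain noncommutative border strips of size $n$. Jing and Liu
\cite{JL} have recently used \eqref{eq:intro} as the input to a skew version
of the rule. The only earlier proof of \eqref{eq:intro} that we know is
Tewari's.

That proof expands $\Psi_n$ as a signed sum of reverse hookwords in box-adding
operators and then has three stages. An involution of Fomin and Greene
\cite{FG} removes the disconnected words. Composition tableaux are constructed
and analysed, by means of the triple rule, to find the shapes that the
remaining words reach. Finally, further tableau arguments and commutation
relations among the operators list the words reaching each shape, and a second
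cancellation takes place.

We start from the same expansion and replace all three stages by
Lemma~\ref{lem:local}. A reverse hookword with given letters is specified by
at most one binary choice per column, and the lemma shows that the word
reaches $\beta$ exactly when each choice passes a test that does not involve
the others. Each coefficient is then a product over columns, and both
cancellations come from a vanishing factor. No involution, triple rule or
commutation relation is needed. Apart from definitions, we quote only the
product rule for ribbons and the encoding of standard composition tableaux by
chains.

The operators, the use of hookwords, the sorting of adjacent columns by
relative position and the computation of the height are taken from
\cite{Tewari}. The last three lines of the table in Lemma~\ref{lem:table}
extend facts proved there, by other means, for connected words. We also weight
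the hook with $k+1$ rows by $q^k$ instead of $(-1)^k$, which costs nothing.
This device is familiar from the commutative setting, where it leads to sums
over broken border strips; see Ram \cite{Ram} and Konvalinka
\cite{Konvalinka}. We have not seen the resulting
Proposition~\ref{prop:q} stated elsewhere.

Section~\ref{sec:background} collects the definitions.
Section~\ref{sec:operators} expresses the coefficients as sums over sets of
columns. Section~\ref{sec:rule} evaluates these sums and obtains
\eqref{eq:intro} as Theorem~\ref{thm:main}.

\section{Background on noncommutative symmetric functions}
\label{sec:background}

\subsection{Compositions and box-adding operators}
A \emph{composition} $\alpha=(\alpha_1,\ldots,\alpha_l)$ is a finite, possibly
empty, sequence of positive integers. We write $|\alpha|$ for their sum,
$l(\alpha)=l$, and
$\set(\alpha)=\{\alpha_1+\cdots+\alpha_i:1\le i<l\}$. We draw $\alpha$ as
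left-justified rows of boxes, of lengths $\alpha_1,\ldots,\alpha_l$ from top
to bottom.

The \emph{box-adding operator} $\upl_1$ places a new row of length $1$ on top
of a composition. For $j\ge1$, the operator $\upl_{j+1}$ adds a box to the
topmost row of length $j$, and returns $0$ if there is no such row. Thus
$\upl_j$ adds a box in column $j$. The letters of a word
$w=\upl_{i_1}\cdots\upl_{i_n}$ act from right to left, and every letter sends
$0$ to $0$.

For compositions $\alpha$ and $\beta$, write $\alpha<_c\beta$ if
$w(\alpha)=\beta$ for some nonempty word $w$. We always align diagrams at
their bottom left corners, so that a row keeps its identity as boxes are
added. The \emph{skew shape} $\beta\sk\alpha$ consists of the boxes of $\beta$
outside $\alpha$. Its \emph{size} is $|\beta|-|\alpha|$, and its \emph{height}
$\hgt(\beta\sk\alpha)$ is the number of rows that it meets, minus one.

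\subsection{Noncommutative symmetric functions}
Let $\NSym=\mathbb{Q}\langle\nch_1,\nch_2,\ldots\rangle$, as in \cite{GKLLRT}.
It has a basis of \emph{ribbons}
\[
\rib_\delta=\sum_{|\gamma|=|\delta|,\ \set(\gamma)\subseteq\set(\delta)}
(-1)^{l(\delta)-l(\gamma)}\,\nch_{\gamma_1}\cdots\nch_{\gamma_{l(\gamma)}},
\]
with $\rib_\varnothing=1$. For nonempty $\delta$ and $\epsilon$ we have
\cite[Proposition 3.13]{GKLLRT}
\begin{equation}\label{eq:ribbon}
\rib_\delta\cdot\rib_\epsilon
=\rib_{\delta\epsilon}+\rib_{\delta\odot\epsilon},
\end{equation}
where $\delta\epsilon$ is the concatenation, and $\delta\odot\epsilon$ is
obtained from it by merging the last part of $\delta$ with the first part of
$\epsilon$. For $n\ge1$ and an indeterminate $q$, put
\[
\Psi_n(q)=\sum_{k=0}^{n-1}q^k\,\rib_{(1^k,n-k)} .
\]
The \emph{noncommutative power sum of the first kind} is $\Psi_n=\Psi_n(-1)$.

\subsection{Noncommutative Schur functions}
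The \emph{noncommutative Schur functions} \cite{BLvW} form the basis
$\{\ncs_\alpha\}$ of $\NSym$ determined by
$\rib_\delta=\sum_{|\alpha|=|\delta|}d_{\alpha\delta}\,\ncs_\alpha$. Here
$d_{\alpha\delta}$ counts the standard reverse composition tableaux of shape
$\alpha$ with descent set $\set(\delta)$, an entry $k$ being a descent when
$k+1$ lies weakly to its right. By \cite[Proposition 2.11]{BLvW}, the standard
tableaux of shape $\alpha$ correspond bijectively to the words
$w=\upl_{i_1}\cdots\upl_{i_n}$ with $w(\varnothing)=\alpha$, the entry $k$
occupying the box added by $\upl_{i_k}$. The descent set is therefore
$\{k:i_k\le i_{k+1}\}$.

Let words act linearly on $\NSym$ by $w(\ncs_\alpha)=\ncs_{w(\alpha)}$, read
as $0$ when $w(\alpha)=0$. Let $T_\delta$ be the sum of all words
$\upl_{i_1}\cdots\upl_{i_n}$ with $n=|\delta|$ and
$\{k:i_k\le i_{k+1}\}=\set(\delta)$. Only finitely many of them are nonzero on
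any given $\ncs_\alpha$. Since $\ncs_\varnothing=1$, the definition becomes
\begin{equation}\label{eq:def}
\rib_\delta=T_\delta(1).
\end{equation}
This is the only form of it that we use.

\section{Multiplication by noncommutative power sums in terms of box-adding
operators}\label{sec:operators}

The next statement is known. It is dual to the tableau expansion of skew
quasisymmetric Schur functions in \cite[Section 3]{BLvW}, and its hook case
appears in \cite{Tewari}. We include a direct proof.

\begin{Lemma}\label{lem:ribbon}
For every nonempty composition $\delta$, the operator $T_\delta$ is left
multiplication by $\rib_\delta$.
\end{Lemma}
\begin{proof}
Let $\epsilon$ be nonempty. Two juxtaposed words either have a descent at the
junction or do not, so
$T_\delta T_\epsilon=T_{\delta\epsilon}+T_{\delta\odot\epsilon}$. Applying
this to $1$ and using \eqref{eq:def} and \eqref{eq:ribbon} gives
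$T_\delta(\rib_\epsilon)=\rib_\delta\cdot\rib_\epsilon$. For
$\epsilon=\varnothing$ the same equality is \eqref{eq:def}. The ribbons span
$\NSym$, so we are done.
\end{proof}

Hence $\Psi_n(q)$ acts as the sum of the \emph{reverse hookwords}
\begin{equation}\label{eq:hook}
\upl_{i_1}\cdots\upl_{i_n},\qquad
i_1\le\cdots\le i_{k+1}>i_{k+2}>\cdots>i_n,\qquad 0\le k\le n-1,
\end{equation}
each with weight $q^k$. In particular, $\ncs_\beta$ can occur in
$\Psi_n(q)\cdot\ncs_\alpha$ only if $\alpha<_c\beta$ and $\beta\sk\alpha$ has
size $n$. Fix such a pair, and for $j\ge1$ put
\begin{align*}
A_j&=\{\text{rows that have length $j$ in $\alpha$}\},\\
C_j&=\{\text{rows in which $\beta\sk\alpha$ has a box in column $j$}\}.
\end{align*}
Let $J$ be the set of all $j$ with $C_j\ne\varnothing$, except the largest.

A word carrying $\alpha$ to $\beta$ contains exactly $|C_j|$ letters $\upl_j$
for each $j$. A reverse hookword \eqref{eq:hook} with these letters is
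determined by the set $L=\{i_{k+2},\ldots,i_n\}$, which can be any subset of
$J$. We call this word $w_L$. It first applies one $\upl_j$ for each $j\in L$,
in increasing order of $j$, and then applies all remaining letters in weakly
decreasing order. Since $k=n-1-|L|$, the coefficient of $\ncs_\beta$ in
$\Psi_n(q)\cdot\ncs_\alpha$ is
\begin{equation}\label{eq:coefficient}
\sum_{L\subseteq J,\ w_L(\alpha)=\beta}q^{\,n-1-|L|}.
\end{equation}

\section{The Murnaghan-Nakayama rule for noncommutative Schur functions}
\label{sec:rule}

Order $C_1$ from bottom to top, and order every other $C_j$ from top to
bottom. When $C_j\neq\varnothing$, let $f_j$ be its first row.

\begin{Definition}
The shape $\beta\sk\alpha$ is a \emph{broken nc border strip} if
$C_j\cap C_{j+1}\subseteq\{f_j\}$ for all $j\in J$. A \emph{break} is a column
$j\in J$ such that every row of $C_{j+1}$ is strictly above every row of
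$C_j$; this includes the case $C_{j+1}=\varnothing$. We write
$b(\beta\sk\alpha)$ for the number of breaks. Let $P_{\alpha,n}$ be the set of
$\beta>_c\alpha$ for which $\beta\sk\alpha$ is a broken nc border strip of
size $n$ with no breaks.
\end{Definition}

This is the set $P_{\alpha,n}$ of \cite{Tewari}. An \emph{nc border strip} in
the sense of that paper is a broken one whose nonempty columns form an
interval, that is, one having no break with $C_{j+1}=\varnothing$. The breaks
with $C_{j+1}\ne\varnothing$ form the set called $NE(\beta\sk\alpha)$ there,
and membership in $P_{\alpha,n}$ requires this set to be empty.

Call $X$ a \emph{top segment} of a set of rows $Y$ if $X\subseteq Y$ and every
row of $X$ is above every row of $Y\setminus X$. The empty set is allowed.

\begin{Lemma}\label{lem:local}
Let $L\subseteq J$. Put $R_j=A_j\cup\{f_j\}$ if $j\in L$, and $R_j=A_j$
otherwise. Then $w_L(\alpha)=\beta$ if and only if $C_{j+1}$ is a top segment
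of $R_j$ for every $j\ge1$.
\end{Lemma}
\begin{proof}
In $w_L$, every letter $\upl_j$ acts after all the letters $\upl_{j+1}$, with
one exception: if $j\in L$, the first $\upl_j$ acts before all of them. Rows
of length $j$ are created only by $\upl_j$ and lengthened only by
$\upl_{j+1}$. So the letters $\upl_{j+1}$ take rows, from the top down, out of
a fixed pool. This pool consists of $A_j$ and, if $j\in L$, the row that
received a box from the first $\upl_j$. The letters $\upl_1$ fill column $1$
from the bottom up.

Suppose that $w_L(\alpha)=\beta$. By the above, each $C_j$ is filled in the
order we have given it, so the first $\upl_j$ adds its box to $f_j$. The pool
is therefore $R_j$, and $C_{j+1}$ is a top segment of it.

Conversely, suppose that each $C_{j+1}$ is a top segment of $R_j$. We show, by
induction along the word, that the $m$-th letter $\upl_j$ to act adds a box to
the $m$-th row of $C_j$, for all $j$ and $m$. For the letters $\upl_1$ this is
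automatic. When the $m$-th $\upl_{j+1}$ is about to act, the induction
hypothesis shows that the rows of length $j$ are those of $R_j$ other than the
first $m-1$ rows of $C_{j+1}$. The topmost of these is the $m$-th row of
$C_{j+1}$, as required. Thus $w_L$ adds exactly the boxes of $\beta\sk\alpha$.
\end{proof}

The condition at $j$ depends on $L$ only through whether $j\in L$. It remains
to see which of the two choices satisfy it.

\begin{Lemma}\label{lem:table}
The condition that $C_{j+1}$ be a top segment of $R_j$ always holds for
$j\notin J$. For $j\in J$, it holds as follows.
\[
\begin{array}{l|c|c}
 & j\notin L & j\in L\\ \hline
C_j\cap C_{j+1}\not\subseteq\{f_j\} & \text{no} & \text{no}\\
C_j\cap C_{j+1}=\{f_j\} & \text{no} & \text{yes}\\
C_j\cap C_{j+1}=\varnothing\text{ and $j$ is not a break}
 & \text{yes} & \text{no}\\
j\text{ is a break} & \text{yes} & \text{yes}
\end{array}
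\]
\end{Lemma}
\begin{proof}
Since $\alpha<_c\beta$, some word carries $\alpha$ to $\beta$. While it acts,
a row of $A_j\setminus C_{j+1}$ has length $j$ throughout, and each row of
$C_{j+1}$ is at some moment the topmost row of length $j$. Hence
\begin{equation}\label{eq:below}
\text{every row of $A_j\setminus C_{j+1}$ is below every row of $C_{j+1}$.}
\end{equation}
Moreover, $C_{j+1}$ is contained in the disjoint union of $A_j$ and $C_j$.

It follows that $C_{j+1}$ is a top segment of $A_j$ exactly when
$C_j\cap C_{j+1}=\varnothing$. This gives the entries under $j\notin L$. It
also settles the case $j\notin J$, in which $C_j$ or $C_{j+1}$ is empty.

Now let $j\in L$, so that $R_j=A_j\cup\{f_j\}$. In the first line of the
table, $C_{j+1}\not\subseteq R_j$. In the second, $C_{j+1}\subseteq R_j$ and
$R_j\setminus C_{j+1}\subseteq A_j$, so \eqref{eq:below} applies. In the last
two, $C_{j+1}\subseteq A_j$, and by \eqref{eq:below} the condition holds
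exactly when $f_j$ is below every row of $C_{j+1}$. For $j\ge2$ this says that
$j$ is a break, because $f_j$ is the topmost row of $C_j$. For $j=1$, the rows
of $C_1$ lie above all rows of $\alpha$, and hence above $C_2\subseteq A_1$.
So the condition holds exactly when $C_2=\varnothing$, which again says that
$1$ is a break.
\end{proof}

\begin{Proposition}\label{prop:q}
For every composition $\alpha$ and every $n\ge1$,
\[
\Psi_n(q)\cdot\ncs_\alpha=\sum_\beta
q^{\,\hgt(\beta\sk\alpha)-b(\beta\sk\alpha)}\,
(1+q)^{b(\beta\sk\alpha)}\,\ncs_\beta ,
\]
summed over all $\beta>_c\alpha$ such that $\beta\sk\alpha$ is a broken nc
border strip of size $n$.
\end{Proposition}
\begin{proof}
We evaluate \eqref{eq:coefficient} by Lemmas~\ref{lem:local}
and~\ref{lem:table}. If $\beta\sk\alpha$ is not a broken nc border strip, then
no $L$ contributes. Otherwise, let $b=b(\beta\sk\alpha)$ and
$E=\{j\in J:C_j\cap C_{j+1}=\{f_j\}\}$. The contributing sets $L$ consist of
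$E$ together with an arbitrary set of breaks, so \eqref{eq:coefficient} equals
$q^{\,n-1-|E|-b}(1+q)^b$. Exactly $|E|$ boxes of $\beta\sk\alpha$ have a right
neighbour in $\beta\sk\alpha$, and the other boxes are the ends of the rows
that it meets. Hence $n-1-|E|=\hgt(\beta\sk\alpha)$.
\end{proof}

\begin{Theorem}[Tewari \cite{Tewari}]\label{thm:main}
For every composition $\alpha$ and every $n\ge1$,
\[
\Psi_n\cdot\ncs_\alpha=\sum_{\beta\in P_{\alpha,n}}
(-1)^{\hgt(\beta\sk\alpha)}\,\ncs_\beta .
\]
\end{Theorem}
\begin{proof}
Set $q=-1$ in Proposition~\ref{prop:q}. Only the shapes with no breaks
survive.
\end{proof}

\begin{Example}
Take $\alpha=(2,1,3)$ and $\beta=(3,2,5)$, with $\beta\sk\alpha$ shaded below.
\[
\ytableausetup{boxsize=1em}
\ydiagram[*(blue!35)]{2+1,1+1,3+2}*[*(white)]{2,1,3}
\]
Here $J=\{2,3,4\}$. Column $2$ is a break, column $3$ falls under the third
line of the table, and column $4$ under the second. So $L$ is $\{4\}$ or
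$\{2,4\}$, and the words reaching $\beta$ are $\upl_2\upl_3\upl_5\upl_4$ and
$\upl_3\upl_5\upl_4\upl_2$. The coefficient of $\ncs_\beta$ in
$\Psi_4(q)\cdot\ncs_\alpha$ is $q(1+q)$, which vanishes at $q=-1$.

A complete expansion is
\begin{align*}
\Psi_2(q)\cdot\ncs_{(2,1)}={}&\ncs_{(2,2,1)}+\ncs_{(4,1)}
+q\,\bigl(\ncs_{(1,1,2,1)}+\ncs_{(1,2,2)}\bigr)\\
&+(1+q)\bigl(\ncs_{(1,3,1)}+\ncs_{(3,2)}\bigr).
\end{align*}
The break for $(1,3,1)$ comes from an empty second column, and the break for
$(3,2)$ from a box in column $3$ that is higher than the box in column $2$.
Both terms vanish at $q=-1$, leaving
\[
\Psi_2\cdot\ncs_{(2,1)}
=\ncs_{(2,2,1)}+\ncs_{(4,1)}-\ncs_{(1,1,2,1)}-\ncs_{(1,2,2)} .
\]
\end{Example}

\end{document}
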